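\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\vu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\vx{\mathbf{x}}
\def\vy{\mathbf{y}}
\def\vX{\mathbf{X}}
\def\vY{\mathbf{Y}}
\def\vZ{\mathbf{Z}}
\def\E{\mathbb{E}}
\def\tv{d_{\mathrm{TV}}}
\def\Cd{C_{\mathrm{det}}}
\def\vol{\operatorname{vol}}

\begin{document}

\title{$K$-Identification Over Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
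\maketitle

\begin{abstract}
We determine the capacity of $K$-identification, where the receiver must decide whether the transmitted message lies in a set of at most $K$ messages that the sender does not know. Consider a discrete memoryless channel (DMC) of capacity $C$, and let $K=2^{n\kappa}$. For stochastic encoding of $2^{2^{nR}}$ messages, Ahlswede showed that $R+2\kappa<C$ is sufficient and $R+\kappa\le C$ is necessary, and the gap has remained open. We show that the outer bound is the capacity region. For deterministic encoding of $2^{nR}$ messages, we show that the capacity is
$$\sup_{P_X}\ \min_{U:\ I(X;Y|U)\le \kappa} I(X;U,Y),$$
where $U-X-Y$ is a Markov chain. Thus an information bottleneck curve joins the deterministic identification capacity, at $\kappa=0$, to the Shannon capacity, at $\kappa=C$. We evaluate it for the binary symmetric channel. For the Gaussian channel with signal-to-noise ratio $A$, we obtain $\frac12\log\frac{A}{1-2^{-2\kappa}}$ for $0<\kappa\le C$. All converses are strong. The deterministic ones cut the input space into cells, as Sarkar and Dey did for permutation channels, with the size and shape of the cells now optimized. The decoders come from one-probe data structures for set membership.
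\end{abstract}

\section{Introduction}\label{sec:intro}

Identification goes back to JaJa~\cite{jaja} and to Ahlswede and Dueck~\cite{AD}. The receiver has one message in mind, and only wants to know whether it was sent. With a stochastic encoder, $n$ uses of a DMC of capacity $C$ support about $2^{2^{nC}}$ messages~\cite{AD}, and Han and Verd\'u proved the strong converse~\cite{HV92,HV93}. With a deterministic encoder the growth is exponential. The exponent is the logarithm of the number of distinct rows of the channel matrix~\cite{AC,SPBD}.

Ahlswede~\cite{GTIT} generalized the problem to \emph{$K$-identification}. Now the receiver has in mind a set $S$ of $K$ messages, and asks whether the transmitted message belongs to $S$. One encoder must serve all the sets. For $2^{2^{nR}}$ messages and $K=2^{n\kappa}$, he proved that the capacity region lies between $\{R+2\kappa\le C\}$ and $\{R+\kappa\le C\}$. A survey from July 2026~\cite{survey} lists the region as unknown. The one solved case reported there is the noiseless channel with no missed detections allowed, where the \emph{inner} bound is tight. A formulation in terms of Boolean functions is studied in~\cite{ZF}. For deterministic encoders, inner and outer bounds have been given for the binary symmetric channel (BSC)~\cite{DKIbsc} and for fading channels~\cite{DKIfading}. To our knowledge, the deterministic capacity with $\kappa>0$ has not been determined for the BSC, for general DMCs, or for the Gaussian channel.

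In this paper, we settle both versions of the problem. With stochastic encoding, the capacity region of every DMC is $\{R+\kappa\le C\}$. With deterministic encoding, the capacity of every DMC has the single-letter form shown in the abstract, also under an input constraint. We find the deterministic capacity of the Gaussian channel as well. In each case, above capacity the sum of the two error probabilities has lower limit at least $1$.

Our deterministic converses take the use of cells from the work of Sarkar and Dey~\cite{SD} on noisy permutation channels. The usual resolvability argument~\cite{HV93} approximates an input distribution by sampling from it globally. Sarkar and Dey instead cut the input space into cells that the channel can hardly resolve, quantize cell by cell, and carry the leftover mass from one cell to the next. Their cells are so small that all inputs of a cell have nearly the same output distribution. We use larger cells, described by an auxiliary random variable $U$. There are about $2^{nI(U;X)}$ cells, and any distribution on one cell can be imitated at the output by about $2^{nI(X;Y|U)}$ of its points. If $I(X;Y|U)<\kappa$, these points form a set $S$ that a receiver may ask about. That receiver fails unless $S$ is a sizeable part of the codewords in the cell. This bounds the number of messages by about $2^{n(I(U;X)+I(X;Y|U))}$, and the best choice of cells turns out to give the capacity.

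Ahlswede's inner bound accepts every output that is typical for some message in $S$. This is wasteful. A better decoder gives up a small part of these outputs, in order to protect the few outside messages that would be accepted by mistake. Buhrman, Miltersen, Radhakrishnan and Venkatesh~\cite{BMRV} used this idea to store a set so that membership can be tested by probing one random bit. For stochastic encoding, the combinatorial core of our achievability proof is theirs. Our contribution there is to recognize that their problem is noiseless $K$-identification, so that their construction closes Ahlswede's gap. For deterministic encoding, the overlaps between messages are dictated by the channel and cannot be drawn independently. We control them with the image-size method~\cite{AGK,CK} and a subsampling argument.

Section~\ref{sec:setup} sets up the problem, Section~\ref{sec:background} collects known results, and Section~\ref{sec:results} states ours. The two parts of the theorem on stochastic encoding are proved in Sections~\ref{sec:ach} and~\ref{sec:conv}. The quantization scheme is given in Section~\ref{sec:quant}. Sections~\ref{sec:det} and~\ref{sec:gauss} treat deterministic encoding over DMCs and over the Gaussian channel. Section~\ref{sec:conclusion} concludes the paper.

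\section{Notations and Problem setup}\label{sec:setup}

\subsection{General notations and definitions}

We write $[1:N]=\{1,\ldots,N\}$, and $\log$ is to base $2$. The total variation distance is $\tv$, the binary entropy function is $h_2$, and $a*b=a(1-b)+b(1-a)$. A distribution is \emph{$M$-type} if all its masses are multiples of $1/M$. The set of $n$-length vectors of type $P$ is $\cT_P$.

A channel $V$ from $\cA$ to $\cB$ is given by probability mass functions or densities $V(y|x)$. We write $V(\cD|x)$ for the probability of $\cD\subseteq\cB$, and $QV$ for the output distribution under the input distribution $Q$. Integrals over a finite $\cB$ are sums.

\subsection{Channels}

Let $W$ be a DMC with finite alphabets $\cX$ and $\cY$, and let $W^n$ be its $n$-fold extension. Given a cost function $\phi$ on $\cX$ and a budget $A\ge\min_x\phi(x)$, put
$$\cP=\Big\{P:\ \sum_x P(x)\phi(x)\le A\Big\}.$$
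Only input vectors whose type lies in $\cP$ may be sent. A constant $\phi$ gives the unconstrained channel. The Shannon capacity is $C=\max_{P\in\cP}I(X;Y)$.

The Gaussian channel is $\vY=\vx+\vZ$, where $\vZ$ is a standard normal vector in $\mathbb{R}^n$ and $\|\vx\|^2\le nA$ for some $A>0$. Its capacity is $C=\frac12\log(1+A)$.

The noisy permutation channel based on $W$ applies $W^n$ and then reorders the output symbols uniformly at random. Its output distribution depends only on the type of the input.

\subsection{$K$-identification codes}

\begin{definition}
An $(N,K,\lambda_1,\lambda_2)$ code for a channel $V$ consists of input distributions $Q_1,\ldots,Q_N$ and of a set $\cD_S\subseteq\cB$ for each $S\subseteq[1:N]$ with $|S|\le K$, such that
\begin{align*}
Q_iV(\cD_S)&\ge 1-\lambda_1\quad\text{for } i\in S,\\
Q_iV(\cD_S)&\le \lambda_2\qquad\ \ \text{for } i\notin S.
\end{align*}
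The encoder is \emph{deterministic} if every $Q_i$ is a point mass.
\end{definition}

Deleting messages from such a code leaves a code with the same $K,\lambda_1,\lambda_2$. Ahlswede considers only sets of size exactly $K$. When $N\ge 2K$ this changes $N$ by a factor of at most $2$, since $K$ messages can be set aside to pad the smaller sets.

For stochastic encoding, a pair $(R,\kappa)$ with $R>0$ is \emph{achievable} if there are $(N_n,K_n,\lambda_{1,n},\lambda_{2,n})$ codes for $W^n$ with $\frac1n\log\log N_n\to R$, $\frac1n\log K_n\to\kappa$ and vanishing errors. The \emph{capacity region} is the closure of the set of achievable pairs. For deterministic encoding, the rate is $\frac1n\log N_n$.

\section{Background and known results}\label{sec:background}

\begin{theorem}[\cite{GTIT}]\label{thm:ahlswede}
For an unconstrained DMC, every pair with $R+2\kappa<C$ is achievable, and every achievable pair satisfies $R+\kappa\le C$.
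\end{theorem}

The next theorem is needed only for Corollary~\ref{cor:perm}.

\begin{theorem}\label{thm:perm}
Let $W$ be a $q\times q$ matrix of full rank with positive entries, and consider the noisy permutation channel based on $W$.
\begin{enumerate}[label=(\roman*)]
\item \cite{Makur} For every $r<(q-1)/2$, there are transmission codes with $n^{r}$ messages and vanishing error probability.
\item \cite[Proposition 2]{SD} There are $M_n=n^{(q-1)/2+o(1)}$ and $\tau_n\to0$ with the following property. For every distribution on the input types, some $M_n$-type distribution on the input types has an output distribution within $\tau_n$ of it in total variation.
\end{enumerate}
\end{theorem}

We also use two standard concentration bounds.

\begin{lemma}[\cite{Marton,Ledoux}]\label{lem:blow}
Let $\mu(\cD)\ge 1/n$.
\begin{enumerate}[label=(\roman*)]
\item If $\mu$ is a product distribution on $\cY^n$, the points within Hamming distance $\sqrt{2n\ln n}$ of $\cD$ have probability at least $1-1/n$.
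\item If $\mu$ is a normal distribution on $\mathbb{R}^n$ with identity covariance, the points within Euclidean distance $2\sqrt{2\ln n}$ of $\cD$ have probability at least $1-1/n$.
\end{enumerate}
\end{lemma}

\section{Main results}\label{sec:results}

\subsection{$K$-identification using stochastic encoding}

\begin{theorem}[Stochastic encoding]\label{thm:stoch}
Let $W$ be a DMC of capacity $C$, and let $N_n\ge2$ and $K_n\ge1$.
\begin{enumerate}[label=(\roman*)]
\item Achievability: If $\limsup_n\frac1n\log(K_n\log N_n)<C$, then there are $(N_n,K_n,\lambda_{1,n},\lambda_{2,n})$ codes for $W^n$ with $\lambda_{1,n},\lambda_{2,n}\to0$.
\item Strong converse: If $N_n/K_n\to\infty$ and $\liminf_n\frac1n\log\big(K_n\log(N_n/K_n)\big)>C$, then any $(N_n,K_n,\lambda_{1,n},\lambda_{2,n})$ codes for $W^n$ satisfy $\liminf_n(\lambda_{1,n}+\lambda_{2,n})\ge1$.
\end{enumerate}
\end{theorem}

{\it Proof outline:} For part (i), each message is assigned about $\log N_n$ random codewords of a transmission code. Then any set of at most $K_n$ messages endangers at most half as many other messages, and the conflicts can be repaired in rounds. For part (ii), we mix the encoding distributions over sets of $K_n$ messages and quantize the mixtures. Sets with little overlap must have different quantized mixtures, which limits their number.

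\begin{corollary}\label{cor:region}
If $C>0$, the capacity region is $\{(R,\kappa):R,\kappa\ge0,\ R+\kappa\le C\}$.
\end{corollary}

Our finite-length bounds hold for any channel with finite alphabets. With the quantizer of~\cite{SD} they give the following.

\begin{corollary}\label{cor:perm}
For the channel of Theorem~\ref{thm:perm}, let $\frac{\log\log N_n}{\log n}\to R>0$ and $\frac{\log K_n}{\log n}\to\kappa$. Vanishing errors are possible if $R+\kappa<\frac{q-1}{2}$. If $R+\kappa>\frac{q-1}{2}$, then $\liminf_n(\lambda_{1,n}+\lambda_{2,n})\ge1$.
\end{corollary}

\begin{remark}
Our decoders have small but positive $\lambda_1$, even on a noiseless channel. Hence Corollary~\ref{cor:region} does not conflict with the region $\{R+2\kappa\le C\}$ known for $\lambda_1=0$.
\end{remark}

\subsection{$K$-identification using deterministic encoding}

For a distribution $P$ on $\cX$ and $\kappa\ge0$, define
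\begin{align}
\Phi(P,\kappa)=\min_{U:\ I(X;Y|U)\le\kappa}I(X;U,Y),\qquad \Cd(\kappa)=\sup_{P\in\cP}\Phi(P,\kappa).\label{eq:Phi}
\end{align}
Here $X\sim P$, $Y$ is the output of $W$, $U$ is finite-valued, and $U-X-Y$ is a Markov chain. Note that $I(X;U,Y)=I(U;X)+I(X;Y|U)$.

\begin{theorem}[Deterministic encoding]\label{thm:det}
Let $W$ be a DMC and let $\kappa\ge0$.
\begin{enumerate}[label=(\roman*)]
\item Achievability: If $0<R<\Cd(\kappa)$ and $\limsup_n\frac1n\log K_n\le\kappa$, then there are $(\lceil2^{nR}\rceil,K_n,\lambda_{1,n},\lambda_{2,n})$ codes with deterministic encoders and $\lambda_{1,n},\lambda_{2,n}\to0$.
\item Strong converse: If $\liminf_n\frac1n\log N_n>\Cd(\kappa)$ and $\liminf_n\frac1n\log K_n\ge\kappa$, then any $(N_n,K_n,\lambda_{1,n},\lambda_{2,n})$ codes with deterministic encoders satisfy $\liminf_n(\lambda_{1,n}+\lambda_{2,n})\ge1$.
\end{enumerate}
\end{theorem}

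{\it Proof outline:} For part (i), we draw random codewords of one type. An image-size bound shows that any $k\le K_n$ codewords endanger only $O(k)$ others. Subsampling improves $O(k)$ to $k/2$, at the cost of a constant factor in the error, and the same repair procedure applies. For part (ii), we pass to the most crowded cell and quantize the uniform distribution on its codewords.

\begin{remark}
The constraint in~\eqref{eq:Phi} reads $I(U;Y)\ge I(X;Y)-\kappa$, as in the information bottleneck problem~\cite{WW,TPB}. For $\kappa\ge C$ a constant $U$ is optimal, so $\Cd(\kappa)=C$. At the other end, let $\bar X$ be the row $W(\cdot|X)$. Then $I(X;Y|U)=0$ holds exactly when $\bar X$ is a function of $U$. Hence
\begin{align}
\Phi(P,0)=H(\bar X),\label{eq:zero}
\end{align}
and $\Cd(0)$ is the known capacity for $K=1$~\cite{AC,SPBD}.
\end{remark}

\begin{corollary}\label{cor:bsc}
Consider the BSC with crossover probability $p\in(0,\frac12)$ and codewords of weight at most $nA$, where $0<A\le\frac12$. If $b\in[0,A]$ and $\kappa=h_2(b*p)-h_2(p)$, then
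$$\Cd(\kappa)=h_2(A)-h_2(b)+\kappa.$$
Without a weight constraint, the same formula holds with $A=\frac12$.
\end{corollary}

The proof is in Appendix~\ref{app:bsc}.

\begin{theorem}[Gaussian channel]\label{thm:gauss}
For the Gaussian channel and $\kappa>0$, both parts of Theorem~\ref{thm:det} hold with
$$\Cd(\kappa)=\max\Big\{\frac12\log\frac{A}{1-2^{-2\kappa}},\ \frac12\log(1+A)\Big\}.$$
The first term is the larger one exactly when $\kappa<C$.
\end{theorem}

As $\kappa\to0$ this grows like $\frac12\log\frac1\kappa$, in keeping with the $2^{(\frac12+o(1))n\log n}$ messages that are identifiable for $K=1$~\cite{CDBW}.

\section{Proof of Theorem~\ref{thm:stoch}, Part (i)}\label{sec:ach}

Suppose that each message $i\in[1:N]$ has an output distribution $P_i=Q_iV$ and a set $\cF_i\subseteq\cB$. For $T\subseteq[1:N]$ and $\theta\ge0$, define
$$\cF_T=\bigcup_{i\in T}\cF_i,\qquad \Gamma_\theta(T)=\{j\notin T:\ P_j(\cF_T)>\theta\}.$$
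The following is the repair procedure of~\cite{BMRV}, stated for a general channel.

\begin{proposition}\label{prop:repair}
Suppose that $P_i(\cF_i)\ge1-\epsilon$ for all $i$, and that $|\Gamma_\theta(T)|\le|T|/2$ whenever $|T|\le K$. Then the encoder $Q_1,\ldots,Q_N$ is part of an $(N,K,\epsilon+\theta,\epsilon+\theta)$ code.
\end{proposition}

\begin{IEEEproof}
Fix $S$ with $|S|\le K$. Put $T_{-1}=[1:N]\setminus S$, $T_0=S$, and
$$T_{t+1}=T_{t-1}\cap\Gamma_\theta(T_t)\quad\text{for }t\ge0.$$
The sets of even index are nested subsets of $S$, and those of odd index are nested subsets of its complement. For $t\ge0$ we have $|T_{t+1}|\le|T_t|/2$, so the sets are eventually empty. Let $d(y)$ be the largest $t\ge0$ with $y\in\cF_{T_t}$, or $-1$ if there is none. Define $\cD_S=\{y:d(y)\text{ is even}\}$.

Take a message $i$, and let $t\ge-1$ be the largest index with $i\in T_t$. Then $t$ is even if and only if $i\in S$. Since $i$ is in neither $T_{t+1}$ nor $T_{t+2}$, we have $P_i(\cF_{T_{t+1}})\le\theta$. Now let $y\in\cF_i\setminus\cF_{T_{t+1}}$. Then $d(y)\ge t$. By nesting, $d(y)$ is none of $t+1,t+3,\ldots$. So $d(y)$ has the parity of $t$, and the decision at $y$ is correct for message $i$. Such outputs have $P_i$-probability at least $1-\epsilon-\theta$.
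\end{IEEEproof}

\begin{lemma}\label{lem:oneshot}
Let $V$ have a transmission code with $L$ codewords and maximal error probability $\epsilon$. If $0<\theta<1$ and $L\ge 6K(3\log N+5)/\theta^2$, then $V$ has an $(N,K,2\epsilon+\theta,2\epsilon+\theta)$ code.
\end{lemma}

\begin{IEEEproof}
Let $\cG_1,\ldots,\cG_L$ be the disjoint decoding sets, and put $d=\lceil(3\log N+4)/\theta\rceil$. Then $Kd/L\le\theta/6$. For each message $i$, draw $d$ independent uniform indices from $[1:L]$. Let $Q_i$ be the empirical distribution of the corresponding codewords, and let $\cF_i$ be the union of their decoding sets. Then $P_i(\cF_i)\ge1-\epsilon$.

Fix $T$ with $|T|=k\in[1:K]$, and condition on its indices, of which there are at most $Kd$. A message $j\notin T$ can lie in $\Gamma_{\epsilon+\theta}(T)$ only if at least $t=\lceil\theta d\rceil$ of its draws fall among these indices. This has probability at most
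$$\binom dt\Big(\frac{Kd}{L}\Big)^t\le\Big(\frac e\theta\cdot\frac\theta6\Big)^t\le2^{-\theta d}\le\frac1{16N^3},$$
independently for different $j$. Hence
$$\Pr\big[|\Gamma_{\epsilon+\theta}(T)|>k/2\big]\le(16N^2)^{-k/2}=(4N)^{-k}.$$
Summing over $T$ gives at most $\sum_{k\ge1}4^{-k}<1$. So Proposition~\ref{prop:repair} applies to some outcome of the draws, with $\epsilon+\theta$ in place of $\theta$.
\end{IEEEproof}

To prove part (i), choose $R'$ strictly between $\limsup_n\frac1n\log(K_n\log N_n)$ and $C$. The channel coding theorem gives transmission codes with $L\ge2^{nR'}$ and $\epsilon\to0$. For large $n$, Lemma~\ref{lem:oneshot} applies with $\theta=1/n$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:stoch}, Part (ii)}\label{sec:conv}

We first state the tools, which also serve for the deterministic converses.

\begin{definition}
A set $\cC\subseteq\cA$ is a \emph{$(\gamma,\beta)$-cell} of $V$ if there is a probability mass function or density $\Psi$ on $\cB$ such that
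$$V\big(\{y:V(y|x)>\gamma\Psi(y)\}\,\big|\,x\big)\le\beta\quad\text{for all }x\in\cC.$$
\end{definition}

\begin{proposition}\label{prop:quant}
Let $Q$ be an input distribution whose support is finite and is covered by $J$ sets that are $(\gamma,\beta)$-cells. For every positive integer $M$, there is an $M$-type distribution $\hat Q$, supported inside the support of $Q$, with
$$\tv(QV,\hat QV)\le\beta+\frac12\sqrt{\frac{J\gamma}{M}}+\frac JM .$$
\end{proposition}

The proof is given in Section~\ref{sec:quant}. The next lemma, proved in Appendix~\ref{app:cells}, supplies the cells for a DMC.

\begin{lemma}\label{lem:cells}
Let $(U,X)$ be distributed according to a joint type of length $n$ on $\cU\times\cX$, with $X$-marginal $P$. Let $Y$ be the output of $W$ on input $X$, and let $\delta>0$.
\begin{enumerate}[label=(\roman*)]
\item For $\vu\in\cU^n$, the set $\cC_{\vu}$ of all $\vx$ such that $(\vu,\vx)$ has this joint type is a $\big(2^{n(I(X;Y|U)+\delta)},\,8|\cY|/(n\delta^2)\big)$-cell of $W^n$.
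\item The set $\cT_P$ is covered by at most $2^{n(I(U;X)+o(1))}$ of the sets $\cC_{\vu}$, where the $o(1)$ term depends only on $n$ and the alphabet sizes.
\end{enumerate}
\end{lemma}

The last tool turns a quantizer into a bound on the code size. Mixing the encoders over sets of messages follows~\cite{GTIT}.

\begin{lemma}\label{lem:count}
Let $\cA$ be finite. Suppose that for every input distribution $Q$ there is an $M$-type $\hat Q$ with $\tv(QV,\hat QV)\le\tau$. If an $(N,K,\lambda_1,\lambda_2)$ code has $N\ge K$ and $\eta:=1-\lambda_1-\lambda_2-2\tau>0$, then
$$K\big(\eta\log\lfloor N/K\rfloor-1\big)\le M\log|\cA|.$$
\end{lemma}

\begin{IEEEproof}
Put $m=\lfloor N/K\rfloor$, and label $Km$ of the messages by the pairs in $[1:K]\times[1:m]$. For $\vv\in[1:m]^K$, let
$$S_{\vv}=\{(a,v_a):a\in[1:K]\},\qquad Q_{\vv}=\frac1K\sum_{i\in S_{\vv}}Q_i .$$
If $\vv$ and $\vv'$ agree in $s$ places, then
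$$Q_{\vv}V(\cD_{S_{\vv}})\ge1-\lambda_1,\qquad Q_{\vv'}V(\cD_{S_{\vv}})\le\lambda_2+s/K.$$
If also $\hat Q_{\vv}=\hat Q_{\vv'}$, these two probabilities differ by at most $2\tau$, so $s\ge\eta K$. At most $2^Km^{(1-\eta)K}$ vectors agree with a given one in that many places. There are at most $|\cA|^M$ distributions that are $M$-type. Therefore $m^K\le|\cA|^M2^Km^{(1-\eta)K}$, which is the claim.
\end{IEEEproof}

We now prove part (ii). Let $\cA$ be the set of allowed input vectors, and fix $\delta>0$. By Lemma~\ref{lem:cells}(i) with a constant $U$, each type class in $\cA$ is a $(2^{n(C+\delta)},o(1))$-cell. There are at most $(n+1)^{|\cX|}$ such classes. By Proposition~\ref{prop:quant}, the hypothesis of Lemma~\ref{lem:count} holds with $M=\lceil2^{n(C+2\delta)}\rceil$ and $\tau\to0$.

Suppose that $\lambda_{1,n}+\lambda_{2,n}\le1-2\eta_0$ for some $\eta_0>0$ and infinitely many $n$. Since $N_n/K_n\to\infty$, for all large such $n$ Lemma~\ref{lem:count} gives
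$$\frac{\eta_0}{2}K_n\log\frac{N_n}{K_n}\le\big\lceil2^{n(C+2\delta)}\big\rceil\,n\log|\cX| .$$
For small $\delta$ this contradicts the hypothesis. \hfill$\blacksquare$

Corollary~\ref{cor:region} is immediate from the two parts.

\begin{IEEEproof}[Proof of Corollary~\ref{cor:perm}]
For achievability, take the codes of Theorem~\ref{thm:perm}(i) with $R+\kappa<r<\frac{q-1}2$. Discard the worse half of the codewords to make the maximal error vanish, and apply Lemma~\ref{lem:oneshot} with $\theta=1/\log n$. For the converse, let $\cA$ be the set of input types, so that $|\cA|\le(n+1)^q$. If the error sum stays bounded away from $1$ along a subsequence, Lemma~\ref{lem:count} and Theorem~\ref{thm:perm}(ii) give $K_n\log(N_n/K_n)\le n^{(q-1)/2+o(1)}$ there. Hence $R+\kappa\le\frac{q-1}2$.
\end{IEEEproof}

\section{Cell-wise quantization and Proof of Proposition~\ref{prop:quant}}\label{sec:quant}

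A subset of a cell is a cell. We may therefore assume that the cells $\cC_1,\ldots,\cC_J$ are disjoint and have positive masses $q_a=Q(\cC_a)$. Let $Q^{(a)}$ be $Q$ conditioned on $\cC_a$, and let $\Psi_a$ be the reference distribution of $\cC_a$.

As in~\cite{SD}, one stage works across the cells and the other inside them. We do not need their Gray-like order, because little mass crosses between cells. Inside a cell we use the sampling estimate of~\cite{HV93,Hayashi}, with a reference distribution as in~\cite{Oohama}.

{\bf Stage I (rounding the cell masses).} Go through the cells in order. Round each mass down to a multiple of $1/M$, and carry the remainder to the next cell. Cell $a$ ends up with mass $M_a/M$, where
$$M_a=\lfloor M(q_1+\cdots+q_a)\rfloor-\lfloor M(q_1+\cdots+q_{a-1})\rfloor .$$
Then $\sum_aM_a=M$ and $|M_a/M-q_a|<1/M$. So $Q'=\sum_a(M_a/M)Q^{(a)}$ satisfies $\tv(QV,Q'V)\le J/M$.

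{\bf Stage II (quantizing inside the cells).} For each $a$, draw $X_{a,1},\ldots,X_{a,M_a}$ independently from $Q^{(a)}$. Let $\hat Q$ be the empirical distribution of all $M$ points. For $x\in\cC_a$, write $V=V'+V''$, where $V'(y|x)$ equals $V(y|x)$ if $V(y|x)\le\gamma\Psi_a(y)$ and is $0$ otherwise. For each $y$, bounding the variance by the second moment gives
$$\E\Big|\sum_{m=1}^{M_a}\big(V'(y|X_{a,m})-Q^{(a)}V'(y)\big)\Big|\le\sqrt{M_a\,\gamma\,\Psi_a(y)\,Q^{(a)}V(y)}.$$
By the Cauchy--Schwarz inequality, the right side integrates to at most $\sqrt{M_a\gamma}$. Since $\int V''(y|x)\,dy\le\beta$, the same expression with $V''$ integrates to at most $2M_a\beta$. Therefore
$$2\,\E\,\tv(Q'V,\hat QV)\le\frac1M\sum_a\big(\sqrt{M_a\gamma}+2M_a\beta\big)\le\sqrt{\frac{J\gamma}M}+2\beta .$$
Some outcome does at least as well as the mean. Adding the errors of the two stages proves the proposition. \hfill$\blacksquare$

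\section{Proof of Theorem~\ref{thm:det}}\label{sec:det}

\subsection{Proof of part (i)}

We begin with a random coding lemma that holds for any channel.

\begin{lemma}\label{lem:random}
Let $\mu$ be an input distribution. For each $x$ in its support, let $\cF(x)$ satisfy $V(\cF(x)|x)\ge1-\epsilon$. Suppose that for all $k\in[1:K]$ and all $x_1,\ldots,x_k$ in the support,
\begin{align}
\mu\Big(\Big\{x:\ V\Big(\bigcup_{i=1}^k\cF(x_i)\,\Big|\,x\Big)>\theta\Big\}\Big)\le k\sigma,\label{eq:cover}
\end{align}
where $\theta>0$. Suppose also that $\xi:=2N\sigma\le\frac14$, and that $\ell\ge3$ is an integer with $\xi^\ell\le1/(16N)$. Then there is an $(N,K,\epsilon+32\ell\theta,\epsilon+32\ell\theta)$ code with a deterministic encoder.
\end{lemma}

\begin{IEEEproof}
Draw $x_1,\ldots,x_{2N}$ independently from $\mu$. Use the notation of Section~\ref{sec:ach}, with $P_i=V(\cdot|x_i)$ and $\cF_i=\cF(x_i)$.

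{\it Step 1 (a linear bound).} Fix $T$ with $|T|=k\in[1:K]$, and condition on its codewords. By~\eqref{eq:cover},
$$\Pr\big[|\Gamma_\theta(T)|\ge\ell k\big]\le\binom{2N}{\ell k}(k\sigma)^{\ell k}\le\Big(\frac{e\xi}{\ell}\Big)^{\ell k}\le(16N)^{-k}.$$
Summing over $T$ gives at most $\sum_{k\ge1}8^{-k}=1/7$.

The expected number of ordered pairs $(i,j)$ with $j\in\Gamma_\theta(\{i\})$ is at most $4N^2\sigma\le N/2$. So there are more than $N$ such pairs with probability at most $1/2$. Fix an outcome in which neither bad event occurs. Delete one message from each such pair, and keep $N$ of the remaining messages. Among these,
\begin{align}
|\Gamma_\theta(T)|\le\ell|T|\ \text{ whenever }|T|\le K,\qquad P_j(\cF_i)\le\theta\ \text{ whenever }i\ne j.\label{eq:two}
\end{align}

{\it Step 2 (subsampling).} Fix $T$ with $|T|\le K$. Form $T'$ by keeping each element of $T$ independently with probability $\rho=1/(4\ell)$. Split $\cF_T$ into disjoint sets $\cF_i'\subseteq\cF_i$, $i\in T$.

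Let $j\in\Gamma_{32\ell\theta}(T)$. The numbers $m_i=P_j(\cF'_i)$ are at most $\theta$ by~\eqref{eq:two}, and their sum $s$ exceeds $32\ell\theta$. The random sum $\sum_{i\in T'}m_i$ has mean $\rho s>8\theta$ and variance at most $\rho\theta s$. By Chebyshev's inequality, it is at most $\rho s/2$ with probability at most $4\theta/(\rho s)<1/2$. Thus $j\in\Gamma_\theta(T')$ with probability at least $1/2$. Using~\eqref{eq:two} again,
$$\frac12|\Gamma_{32\ell\theta}(T)|\le\E|\Gamma_\theta(T')|\le\ell\rho|T|=\frac{|T|}4 .$$
Proposition~\ref{prop:repair} now gives the code.
\end{IEEEproof}

To verify~\eqref{eq:cover} we use two standard facts, proved in Appendix~\ref{app:image}. The second is a form of the image-size bound of~\cite{AGK,CK}.

\begin{lemma}\label{lem:lsc}
The minimum in~\eqref{eq:Phi} is attained, and $\Phi$ is lower semicontinuous in $(P,\kappa)$.
\end{lemma}

\begin{lemma}\label{lem:image}
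There is a sequence $\nu_n\to0$, depending only on $|\cY|$, with the following property. Let $P$ be a type of length $n$, let $\cD\subseteq\cY^n$, and suppose that $\cE=\{\vx\in\cT_P:W^n(\cD|\vx)>1/n\}$ is not empty. Then there is a Markov chain $U-X-Y$, with $X\sim P$ and $Y$ the output of $W$, such that
$$\log|\cE|=nH(X|U),\qquad nH(Y|U)\le\log|\cD|+n\nu_n .$$
\end{lemma}

Choose $P\in\cP$ with $\Phi(P,\kappa)>R$. Choose types $P_n\in\cP$ with $P_n\to P$, by rounding down the mass of every letter except a cheapest one. By Lemma~\ref{lem:lsc}, there is $\delta>0$ such that, for all large $n$,
\begin{align}
\Phi(P_n,\kappa+3\delta)\ge R+5\delta,\qquad K_n\le2^{n(\kappa+\delta)},\qquad\nu_n\le\delta.\label{eq:slack}
\end{align}
Let $\mu$ be uniform on $\cT_{P_n}$, and let $H_n$ be $H(Y|X)$ under $P_n$. For $\vx\in\cT_{P_n}$, put
$$\cF(\vx)=\{\vy:\ W^n(\vy|\vx)\ge2^{-n(H_n+\delta)}\}.$$
Then $|\cF(\vx)|\le2^{n(H_n+\delta)}$. By Chebyshev's inequality, $W^n(\cF(\vx)|\vx)\ge1-O(1/n)$.

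Let $\cD$ be a union of $k\le K_n$ of these sets, and let $\cE$ be as in Lemma~\ref{lem:image}. If $\cE$ is not empty, the lemma gives a $U$ with
$$I(X;Y|U)=H(Y|U)-H_n\le\tfrac1n\log k+2\delta\le\kappa+3\delta .$$
This $U$ is feasible in the definition of $\Phi(P_n,\kappa+3\delta)$. By~\eqref{eq:slack},
$$I(U;X)\ge R+5\delta-I(X;Y|U)\ge R+3\delta-\tfrac1n\log k .$$
Since $|\cT_{P_n}|\ge(n+1)^{-|\cX|}2^{nH(X)}$, for large $n$ we obtain
$$\mu(\cE)\le(n+1)^{|\cX|}2^{-nI(U;X)}\le k\,2^{-n(R+2\delta)} .$$
Thus~\eqref{eq:cover} holds with $\theta=1/n$ and $\sigma=2^{-n(R+2\delta)}$.

For $N=\lceil2^{nR}\rceil$ and large $n$, we have $\xi\le2^{-n\delta}$. So the constant $\ell=3+\lceil(R+1)/\delta\rceil$ meets the conditions of Lemma~\ref{lem:random}. Both errors are then $O(1/n)$. \hfill$\blacksquare$

\subsection{Proof of part (ii)}

We pass to a crowded cell, as in the Elias--Bassalygo argument, and quantize there.

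\begin{lemma}\label{lem:onecell}
Suppose that the codewords of an $(N,K,\lambda_1,\lambda_2)$ code with a deterministic encoder are covered by $J$ sets that are $(\gamma,\beta)$-cells. Then, for every $M\in[1:K]$,
$$\lambda_1+\lambda_2\ge1-\frac{JM}{N}-\beta-\frac12\sqrt{\frac\gamma M}-\frac1M .$$
\end{lemma}

\begin{IEEEproof}
Regard the messages themselves as the inputs of $V$. Some cell contains at least $N/J$ of them. Let $Q$ be uniform on these messages. Let $\hat Q$ be the $M$-type distribution that Proposition~\ref{prop:quant} gives for this single cell, and let $S$ be its support. Then $|S|\le M\le K$, so the code has a set $\cD_S$. We have
$$\hat QV(\cD_S)\ge1-\lambda_1,\qquad QV(\cD_S)\le\lambda_2+Q(S)\le\lambda_2+\frac{JM}N .$$
The two left sides differ by at most $\tv(QV,\hat QV)$, which Proposition~\ref{prop:quant} bounds.
\end{IEEEproof}

Suppose that part (ii) fails. Pass to a subsequence on which $\lambda_{1,n}+\lambda_{2,n}$ is bounded away from $1$ from below. Keep only the codewords of the most frequent type $P_n$. This costs a polynomial factor, so there is $R>\Cd(\kappa)$ such that at least $2^{nR}$ messages remain for large $n$. Passing to a further subsequence, we may assume $P_n\to P\in\cP$.

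{\it Case I ($\kappa=0$).} The vectors of type $P_n$ give at most $2^{nH(\bar X)}$ distinct output distributions, with the entropy taken under $P_n$. By~\eqref{eq:zero}, this is less than $2^{nR}$ for large $n$. So two messages have the same output distribution. Then $\lambda_{1,n}+\lambda_{2,n}\ge1$, a contradiction.

{\it Case II ($\kappa>0$).} Take a $U$ that attains $\Phi(P,\kappa)$. With a small probability $t$, independently of everything else, replace $U$ by a marked copy of $X$. This multiplies $I(X;Y|U)$ by $1-t$, and it raises $I(X;U,Y)$ by at most $t\log|\cX|$. Hence there is a $U$ for which $a=I(U;X)$ and $b=I(X;Y|U)$ satisfy $b<\kappa$ and $a+b<R$. Fix $\delta>0$ with
$$b+3\delta<\kappa,\qquad a+b+5\delta<R .$$
Choose joint types that have $X$-marginal $P_n$ and converge to the distribution of $(U,X)$. By Lemma~\ref{lem:cells}, for large $n$ the remaining codewords are covered by $J\le2^{n(a+\delta)}$ cells with $\gamma=2^{n(b+2\delta)}$ and $\beta\to0$.

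Take $M=\lceil2^{n(b+3\delta)}\rceil$, which is at most $K_n$ for large $n$. All four subtracted terms in Lemma~\ref{lem:onecell} tend to $0$. This is again a contradiction. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:gauss}}\label{sec:gauss}

Let $V$ denote $n$ uses of the Gaussian channel. A ball of radius $\sqrt{ns}$ in $\mathbb{R}^n$ has volume at most $(2\pi es)^{n/2}$ and at least $2^{-o(n)}(2\pi es)^{n/2}$.

{\it Achievability:} A transmission code serves for every $K$, with $\cD_S$ the union of the decoding sets of the messages in $S$. This gives all rates below $\frac12\log(1+A)$.

Now let $0<R<\frac12\log\frac A{1-2^{-2\kappa}}$. Fix $\delta>0$ with
\begin{align}
\frac12\log\frac A{1+3\delta-2^{-2(\kappa+\delta)}}\ge R+3\delta.\label{eq:gslack}
\end{align}
Let $\mu$ be uniform on the ball of radius $\sqrt{nA}$ about the origin. Let $\cF(\vx)$ be the ball of radius $\sqrt{n(1+\delta)}$ about $\vx$, so that $V(\cF(\vx)|\vx)\to1$.

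Let $\cD$ be a union of $k\le2^{n(\kappa+\delta)}$ of these balls. Let $\cE$ be the set of allowed inputs with $V(\cD|\vx)>1/n$, and suppose that $\vol(\cE)>0$. Enlarge the radius of the $k$ balls to $\sqrt{n(1+2\delta)}$, and call their union $\cD^+$. For large $n$, Lemma~\ref{lem:blow}(ii) gives $V(\cD^+|\vx)\ge1-1/n$ for all $\vx\in\cE$.

Let $\vX$ be uniform on $\cE$, let $\vY=\vX+\vZ$, and put $p=\Pr[\vY\notin\cD^+]\le1/n$. Given $\vY\notin\cD^+$, the mean of $\|\vY\|^2$ is at most $n(A+1)/p$. Conditioning on whether $\vY\in\cD^+$, we bound the differential entropy by
\begin{align*}
h(\vY)&\le1+\log\big(k(2\pi e(1+2\delta))^{n/2}\big)+\frac{pn}2\log\frac{2\pi e(A+1)}p\\
&\le\log k+\frac n2\log\big(2\pi e(1+3\delta)\big)
\end{align*}
for large $n$. The entropy power inequality gives $\vol(\cE)^{2/n}+2\pi e\le2^{2h(\vY)/n}$. Therefore
$$\vol(\cE)\le k\Big(2\pi e\big(1+3\delta-k^{-2/n}\big)\Big)^{n/2}.$$
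With~\eqref{eq:gslack}, this yields $\mu(\cE)\le k\,2^{-n(R+2\delta)}$ for large $n$. So~\eqref{eq:cover} holds with the same $\theta$ and $\sigma$ as in Section~\ref{sec:det}, and Lemma~\ref{lem:random} gives the codes.

{\it Strong converse:} Let $0<\Delta<\min\{A,2^{2\kappa}-1\}$, and put
$$a=\tfrac12\log(A/\Delta),\qquad b=\tfrac12\log(1+\Delta)<\kappa .$$
By Rogers' theorem~\cite{Rogers}, the allowed inputs are covered by $n^{O(1)}2^{na}$ balls of radius $\sqrt{n\Delta}$. For such a ball with centre $\vu$, let $\Psi$ be the normal density with mean $\vu$ and covariance $(1+\Delta)I$. For $\vx$ in the ball,
$$\log\frac{V(\vx+\vZ|\vx)}{\Psi(\vx+\vZ)}=nb+\frac{\log e}2\Big(\frac{\|\vx-\vu+\vZ\|^2}{1+\Delta}-\|\vZ\|^2\Big).$$
This has mean at most $nb$ and variance $O(n)$. Hence the ball is a $(2^{n(b+\delta)},o(1))$-cell for every $\delta>0$.

Apply Lemma~\ref{lem:onecell} with $M=\lceil2^{n(b+2\delta)}\rceil$ and $\delta$ small. It shows that $\liminf_n(\lambda_{1,n}+\lambda_{2,n})\ge1$ at every rate above
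$$a+b=\tfrac12\log\big(A(1+1/\Delta)\big).$$
As $\Delta$ increases to $\min\{A,2^{2\kappa}-1\}$, this tends to $\Cd(\kappa)$. \hfill$\blacksquare$

\section{Conclusion}\label{sec:conclusion}

We have determined the $K$-identification capacity of every DMC, with and without randomization at the encoder, and the deterministic capacity of the Gaussian channel. With randomization, each bit of the set rate $\kappa$ costs one bit of identification rate, and not two. Without it, the trade-off is an information bottleneck problem, whose auxiliary variable describes the best way to cut the input space into cells. Our codes come from random constructions, and their decoders need not be efficient. We have not treated explicit codes, second-order terms, or noisy channels under the requirement $\lambda_1=0$.

\appendices

\section{Proof of Lemma~\ref{lem:cells}}\label{app:cells}

(i) Assume that $\cC_{\vu}$ is not empty, and let $\Psi(\vy)=\prod_jP_{Y|U}(y_j|u_j)$. Take $\vx\in\cC_{\vu}$ and $\vY\sim W^n(\cdot|\vx)$. Then $\log(W^n(\vY|\vx)/\Psi(\vY))$ is a sum of independent terms, with mean $nI(X;Y|U)$. Its variance is at most
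$$n\,\E\Big[\log^2\frac{W(Y|X)}{P_{Y|U}(Y|U)}\Big]\le2n\,\E\big[\log^2W(Y|X)+\log^2P_{Y|U}(Y|U)\big]\le8n|\cY|,$$
because $t\log^2t\le2$ on $[0,1]$. Chebyshev's inequality gives the claim.

(ii) Draw $\vu$ uniformly from the type class of $P_U$, which has at most $2^{nH(U)}$ elements. A given $\vx\in\cT_P$ lies in $\cC_{\vu}$ for at least $(n+1)^{-|\cU||\cX|}2^{nH(U|X)}$ choices of $\vu$. So it is covered with probability at least
$$s=(n+1)^{-|\cU||\cX|}2^{-nI(U;X)}.$$
After $\lceil(1+n\ln|\cX|)/s\rceil$ independent draws, the expected number of uncovered vectors is less than $1$. \hfill$\blacksquare$

\section{Proofs of Lemma~\ref{lem:lsc} and Lemma~\ref{lem:image}}\label{app:image}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:lsc}]
The choice $U=X$ is always feasible. By Carath\'eodory's theorem, any $U$ can be replaced by one with at most $|\cX|+2$ values, while keeping $P$, $H(X|U)$ and $H(Y|U)$. This keeps the objective and the constraint. The joint distributions of such $(U,X)$ form a compact set on which both are continuous, so the minimum is attained.

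Let $(P_m,\kappa_m)\to(P,\kappa)$. Pass to a subsequence along which $\Phi(P_m,\kappa_m)$ tends to its lower limit and the minimizers converge. The limit of the minimizers is feasible for $(P,\kappa)$. Hence $\Phi(P,\kappa)\le\liminf_m\Phi(P_m,\kappa_m)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:image}]
Let $\cD^+$ be the set of points within Hamming distance $r=\sqrt{2n\ln n}$ of $\cD$. Then $|\cD^+|\le|\cD|(r+1)(n|\cY|)^r$. By Lemma~\ref{lem:blow}(i), $W^n(\cD^+|\vx)\ge1-1/n$ for all $\vx\in\cE$. Let $\vX$ be uniform on $\cE$, and let $\vY$ be the output. Conditioning on whether $\vY\in\cD^+$ gives
$$H(\vY)\le1+\log|\cD^+|+\log|\cY|\le\log|\cD|+n\nu_n,$$
with $\nu_n\to0$.

Let $T$ be uniform on $[1:n]$ and independent of $(\vX,\vY)$. Put $U=(T,X_1,\ldots,X_{T-1})$, $X=X_T$ and $Y=Y_T$. Then $X\sim P$, because every vector in $\cE$ has type $P$. Since the channel is memoryless, $U-X-Y$ is a Markov chain. The chain rule gives $\log|\cE|=H(\vX)=nH(X|U)$. Finally,
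$$H(\vY)=\sum_jH(Y_j|Y_1,\ldots,Y_{j-1})\ge\sum_jH(Y_j|X_1,\ldots,X_{j-1})=nH(Y|U),$$
because $Y_j$ is independent of the earlier outputs given the earlier inputs.
\end{IEEEproof}

\section{Proof of Corollary~\ref{cor:bsc}}\label{app:bsc}

For the upper bound, let $P(1)=a\le A$. In the unconstrained case we may assume $a\le\frac12$ by symmetry. If $a<b$, a constant $U$ is feasible, and $\Phi(P,\kappa)=I(X;Y)\le\kappa$. If $a\ge b$, we can write $X=U\oplus B$, where $U$ is binary and $B$ is an independent Bernoulli$(b)$ variable. Then $I(X;Y|U)=\kappa$ and $I(U;X)=h_2(a)-h_2(b)$. In both cases $\Phi(P,\kappa)\le h_2(A)-h_2(b)+\kappa$.

For the lower bound, take $P(1)=A$ and any feasible $U$. Define $t\in[0,\frac12]$ by $h_2(t)=H(X|U)$. Mrs.\ Gerber's lemma~\cite{WZ} gives $I(X;Y|U)\ge h_2(t*p)-h_2(p)$. Hence $t\le b$, and
$$I(X;U,Y)\ge h_2(A)-h_2(p)+\big(h_2(t*p)-h_2(t)\big).$$
The last bracket is the mutual information across a BSC with crossover probability $t$ and a Bernoulli$(p)$ input. It is therefore non-increasing on $[0,\frac12]$. Replacing $t$ by $b$ gives $I(X;U,Y)\ge h_2(A)-h_2(b)+\kappa$. \hfill$\blacksquare$

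\end{document}
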